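\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the inclusion theorem for random polytopes
with heavy tailed entries.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\R}{\RR^n}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Consider an $N\times n$ matrix $\Gamma$ whose entries are independent symmetric
random variables of variance one, subject to a common small ball bound.
Gu\'edon, Litvak and Tatarko proved that, if $N/n$ is large enough, then with
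high probability
$$
 \Gamma^* B_1^N \supset b^{-1}\left(B_\infty^n\cap\sqrt{\ln (N/n)}\,B_2^n\right).
$$
We give a self-contained proof, with the full probability estimate. It consists
of one application of H\"older's inequality and one union bound, taken over the
possible vertices of the polar polytope. No nets, concentration inequalities or
VC theory are used. A few more lines remove the assumptions of symmetry and
finite variance.
\end{abstract}

\noindent
{\small {\bf AMS 2020 Classification:} primary: 52A22, 60B20,
secondary: 46B06, 60E15.}

\section{Introduction}

This note concerns $N\times n$ random matrices
$\Gamma=\{\xi_{ij}\}_{i\le N,\,j\le n}$ with independent entries which, for
some $u,v\in(0,1)$, obey the small ball condition
\begin{equation}\label{sb}
 \pp\left(|\xi_{ij}-\lambda|\le u\right)\le v
 \quad\mbox{ for all } i,j \mbox{ and all } \lambda\in\RR .
\end{equation}
The rows of $\Gamma$ and their negatives generate the polytope
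$K_N=\Gamma^*B_1^N$ in $\R$, and the question is whether
\begin{equation}\label{inc}
 K_N\supset b^{-1}\left(B_\infty^n\cap\sqrt{\ln (N/n)}\,B_2^n\right)
\end{equation}
with $b$ independent of the dimensions. Inclusions of this type were obtained
in \cite{Gl} for Gaussian entries, in \cite{GH} for random signs, and in
\cite{LPRT} for a class containing all subgaussian entries. In compressed
sensing, (\ref{inc}) is a form of the $\ell_1$-quotient property, and it was
studied for heavier tails in \cite{KKR}. Gu\'edon, Litvak and Tatarko
\cite[Theorem~1.1]{GLT} showed that two moments are enough. Our purpose is to
give a short proof of their result.

\begin{theorem}\label{main}
For all $u,v\in(0,1)$ there are $b=b(u,v)>0$ and $M=M(u,v)>0$ with the
following property. If $N\ge Mn$ and the entries of $\Gamma$ are independent,
symmetric, of variance one, and satisfy (\ref{sb}), then (\ref{inc}) holds with
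probability at least $1-e^{-n}$.
\end{theorem}

We prove it in the sharper form of \cite[Theorem~4.1]{GLT}, see
Theorem~\ref{inclusion} below. In \cite{GLT} the entries within each row are
also required to have the same distribution, which is not needed here.

The known proofs have two parts. The \emph{individual} estimate bounds from
below the tail of $\sum_j\xi_{ij}z_j$ for a fixed $z$, and the \emph{global}
estimate passes to all $z$ simultaneously. In \cite{GLT} the first part rests
on Montgomery-Smith's partition of the coordinates into blocks \cite{MS} and on
Rogozin's theorem, and the second on an extension of the nets of Rebrova and
Tikhomirov \cite{RT}. Mendelson \cite{M} found a much simpler proof. It keeps
the partition, treats each block by the Khintchine, Bernstein and
Paley--Zygmund inequalities, and combines a Euclidean net with Talagrand's
concentration inequality, symmetrization and contraction. For i.i.d.\ rows, the
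global part was then extended to general distributions by Gu\'edon, Krahmer,
K\"ummerle, Mendelson and Rauhut \cite{GKKMR}, by Hayakawa, Lyons and
Oberhauser \cite{HLO}, and by Pafis and Tziotziou \cite{PT}, who deduce it from
the $\eps$-net theorem for VC classes. These general theorems place a level set
of the half-space depth, or a closely related body, inside $K_N$. To reach
(\ref{inc}) from them one still needs the individual estimate.

We shorten both parts. For the individual estimate we integrate the sum against
the Riesz product $\prod_j(1+y_j\sign\xi_{ij})$. The body in (\ref{inc}) is
just what this requires: a bound on $\|y\|_\infty$ makes the product
non-negative, and a bound on $\|y\|_2$ controls its fourth moment. H\"older's
inequality then gives the tail bound, with no partition and no
anti-concentration theorem. Riesz products are a classical tool for lacunary
series. The closest use known to us is by Astashkin
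\cite[proof of Theorem~3.2]{A}, who combines them with H\"older's inequality
and Montgomery-Smith's partition to estimate moments of sums of uniformly
bounded functions. Another simple proof of Montgomery-Smith's bound for random
signs is given in \cite{HK}.

For the global estimate we test only the points that could be vertices of the
polar of $K_N$. Each of them is determined by $n$ rows and is independent of
the other rows, so there is no approximation error to control. This is the
polar form of the facet counting argument of Dyer, F\"uredi and McDiarmid
\cite{DFM}, which is standard in the study of volume thresholds (see
\cite{CTV} for a version with i.i.d.\ vectors giving no mass to hyperplanes).
We only add that singular submatrices can be included at no cost, and that the
resulting bound is strong enough even when $N$ is proportional to $n$.

The whole proof is in Section~\ref{sec-incl}. Section~\ref{sec-ext}, which is
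not needed for it, shows that independence and (\ref{sb}) alone imply the
conclusion.

\section{Notations}

We write $\la\cdot,\cdot\ra$ for the standard inner product, $\|\cdot\|_p$ for
the $\ell_p$-norm on $\R$, and $B_p^n$ for its unit ball. For a compact convex
set $K=-K$ in $\R$, the support function and the polar are
$$
 h_K(z)=\max_{y\in K}\la y,z\ra
 \quad\mbox{ and }\quad K^0=\{z\in\R \,|\, h_K(z)\le 1\}.
$$
For two such sets, $K\supset T$ if and only if $K^0\subset T^0$. If $T$ has
non-empty interior, it is called a symmetric convex body; in this case $T^0$ is
bounded.

The rows of $\Gamma$ are $X_1,\dots,X_N$, so that $K_N$ is the convex hull of
$\pm X_1,\dots,\pm X_N$ and
$$
 K_N^0=\{z\in\R \,|\, |\la X_i,z\ra|\le 1 \mbox{ for all } i\le N\}.
$$
For $I\subset[N]=\{1,\dots,N\}$, the submatrix with rows $X_i$, $i\in I$, is
denoted by $\Gamma_I$. The indicator of an event $A$ is $\one_A$, and
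$\sign 0=0$.

\section{Inclusion Theorem}\label{sec-incl}

Here is the precise form of the result.

\begin{theorem}\label{inclusion}
For all $u,v,\beta\in(0,1)$ there is $M=M(u,v,\beta)$ with the following
property. If $N\ge Mn$ and the entries of $\Gamma$ are independent, symmetric,
of variance one, and satisfy (\ref{sb}), then
$$
 \pp\left(K_N\supset \frac{u(1-v)\sqrt\beta}{7}
 \left(B_\infty^n\cap\sqrt{\ln (N/n)}\,B_2^n\right)\right)
 \ge 1-\exp\left(-n^\beta N^{1-\beta}\right).
$$
\end{theorem}

The choice $\beta=1/2$ gives Theorem~\ref{main} with $b=10/(u(1-v))$.

\subsection{The individual estimate.}

\begin{lemma}\label{indiv}
Let $X=(\xi_1,\dots,\xi_n)$ have independent symmetric coordinates with
$\E\xi_j^2=1$ and $\E|\xi_j|\ge\mu>0$. Let $R\ge1$ and
$L=B_\infty^n\cap RB_2^n$. Then for every $z\ne0$,
$$
 \pp\left(\la X,z\ra>\frac{\mu}{2}\,h_L(z)\right)
 \ge\left(\frac{\mu}{2}\right)^4e^{-6R^2}.
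$$
\end{lemma}

\begin{proof}
We may assume that $h_L(z)=1$. Put $S=\la X,z\ra$. Since $B_2^n\subset L$, we
have $\E S^2=\|z\|_2^2\le1$. Choose $y\in L$ with $\la y,z\ra=1$. Then
$y_jz_j\ge0$ for all $j$, because $y$ is a maximizer and $L$ is invariant under
sign changes of the coordinates. Set
$$
 W=\prod_{j=1}^n\left(1+y_j\sign\xi_j\right).
$$
The factors are independent, non-negative (as $|y_j|\le 1$) and of mean one.
Hence $W\ge0$, $\E W=1$, and
$\E(\xi_jW)=\E(\xi_j+y_j|\xi_j|)=y_j\E|\xi_j|$. The odd moments of
$\sign\xi_j$ vanish, and so
$$
 \E(SW)=\sum_{j=1}^n y_jz_j\,\E|\xi_j|\ge\mu
 \quad\mbox{ and }\quad
 \E W^4\le\prod_{j=1}^n\left(1+6y_j^2+y_j^4\right)\le e^{6R^2}.
$$
Let $A=\{S>\mu/2\}$. Then $S\le\mu/2+S\one_A$. Multiplying by $W$ and using
H\"older's inequality with exponents $2,4,4$, we get
$$
 \frac{\mu}{2}\le\E(SW\one_A)
 \le\left(\E S^2\right)^{1/2}\left(\E W^4\right)^{1/4}\pp(A)^{1/4}
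 \le\left(e^{6R^2}\,\pp(A)\right)^{1/4},
$$
which is the claim.
\end{proof}

\subsection{The global estimate.}

\begin{lemma}\label{global}
Let $N\ge n$, let the rows of $\Gamma$ be independent, and let $T\subset\R$ be
a symmetric convex body. Suppose that $p\in(0,1)$ and
$\pp(|\la X_i,z\ra|>1)\ge p$ for all $i\le N$ and all $z\notin T^0$. Then
$$
 \pp\left(K_N\not\supset T\right)\le 2^n\binom Nn(1-p)^{N-n}.
$$
\end{lemma}

\begin{proof}
For each $I\subset[N]$ with $|I|=n$ we define a set $Z_I$ of at most $2^n$
points outside $T^0$, depending only on $\Gamma_I$. If $\Gamma_I$ is
invertible, let
$$
 Z_I=\left\{z\notin T^0 \,|\, \Gamma_Iz\in\{-1,1\}^n\right\}.
$$
Otherwise let $Z_I$ consist of one point of $\ker\Gamma_I$ outside the bounded
set $T^0$. (For a measurable choice, take the first non-zero column of the
orthogonal projection onto $\ker\Gamma_I$, normalized so that $h_T(z)=2$.)

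If $K_N\not\supset T$, then $K_N^0$ meets some $Z_I$. Indeed, suppose first
that $\Gamma$ has rank $n$. Then $K_N^0$ is a bounded polytope which is not
contained in the convex set $T^0$, so it has a vertex $z\notin T^0$. At a
vertex, $|\la X_i,z\ra|=1$ for $n$ linearly independent rows, and $z\in Z_I$
for the set $I$ of their indices. If the rank is less than $n$, choose $I$ such
that the rows of $\Gamma_I$ span the row space of $\Gamma$. Then
$Z_I\subset\ker\Gamma_I=\ker\Gamma\subset K_N^0$.

Now fix $I$ and condition on $\Gamma_I$. A point $z\in Z_I$ can lie in $K_N^0$
only if $|\la X_i,z\ra|\le1$ for all $i\notin I$. By independence, this has
conditional probability at most $(1-p)^{N-n}$. It remains to sum over $z\in Z_I$
and then over $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inclusion}]
By (\ref{sb}) with $\lambda=0$, we have $\E|\xi_{ij}|\ge\mu:=u(1-v)$. Let
$t=N/n\ge e^{12/\beta}$ and put
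$$
 R=\sqrt{(\beta/12)\ln t}\ge1,\qquad
 T=\frac{\mu}{2}\left(B_\infty^n\cap RB_2^n\right).
$$
Since $2\sqrt{12}<7$, the body in the theorem is contained in $T$. If
$z\notin T^0$, then $h_T(z)>1$, so by Lemma~\ref{indiv} the hypothesis of
Lemma~\ref{global} holds with $p=(\mu/2)^4\,t^{-\beta/2}$. Using
$\binom Nn\le(et)^n$ and $1-p\le e^{-p}$, we obtain
$$
 \pp\left(K_N\not\supset T\right)\le
 \exp\left(-n\left[(\mu/2)^4\,t^{-\beta/2}(t-1)-\ln(2et)\right]\right).
$$
The expression in square brackets grows like $t^{1-\beta/2}$, so it exceeds
$t^{1-\beta}$ for all $t\ge M$, where $M\ge e^{12/\beta}$ depends only on $\mu$
and $\beta$. As $nt^{1-\beta}=n^\beta N^{1-\beta}$, the theorem follows.
\end{proof}

\begin{remark}
The statements in \cite{GLT} leave the dependence of the constants on
$u,v,\beta$ unspecified, and we have not optimized it. The explicit inclusion
constant coming from the proof in \cite{GLT} is better than ours when $v$ is
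close to $1$.
\end{remark}

\section{Entries without symmetry or moments}\label{sec-ext}

Lemma~\ref{global} involves neither symmetry nor moments (for i.i.d.\ rows,
the same is true of the main theorem of \cite{PT}). They can be removed from
the individual estimate as well, by the standard reduction to random signs;
compare the treatment of unconditional vectors in \cite{GKKMR}.

\begin{theorem}\label{general}
Assume only that the entries of $\Gamma$ are independent and satisfy
(\ref{sb}). Then the conclusion of Theorem~\ref{inclusion} holds with $28$ in
place of $7$, whenever $N\ge Mn$, where $M$ depends only on $v$ and $\beta$.
\end{theorem}

As before, we begin with a fixed direction.

\begin{prop}\label{indiv2}
Let $X=(\xi_1,\dots,\xi_n)$ have independent coordinates satisfying (\ref{sb}).
Let $R\ge1$ and $L=B_\infty^n\cap RB_2^n$. Then for every $z\ne0$,
$$
 \pp\left(|\la X,z\ra|>\frac{u(1-v)}{8}\,h_L(z)\right)
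 \ge\frac{1-v}{64}\,e^{-6R^2}.
$$
\end{prop}

\begin{proof}
Assume that $h_L(z)=1$, and choose $y\in L$ with $\la y,z\ra=1$ and
$y_jz_j\ge0$ for all $j$. Let $X'$ be an independent copy of $X$. The
coordinates $\eta_j$ of $X-X'$ are independent and symmetric, and
$\pp(|\eta_j|>u)\ge1-v$ by (\ref{sb}). Thus $\la X-X',z\ra$ is distributed as
$\la\eps,a\ra$, where $a=(z_j|\eta_j|)_{j\le n}$ and $\eps$ is uniform on
$\{-1,1\}^n$ and independent of $a$.

The variable $V=\sum_j y_jz_j\one_{\{|\eta_j|>u\}}$ takes values in $[0,1]$ and
has mean at least $1-v$. Hence $V\ge(1-v)/2$ with probability at least
$(1-v)/2$, and on this event
$$
 h_L(a)\ge\la y,a\ra\ge uV\ge u(1-v)/2 .
$$
Conditioning on $a$ and applying Lemma~\ref{indiv} to $\eps$ (with $\mu=1$),
we get
$$
 2\,\pp\left(|\la X,z\ra|>\frac{u(1-v)}{8}\right)
 \ge\pp\left(\la X-X',z\ra>\frac{u(1-v)}{4}\right)
 \ge\frac{1-v}{2}\cdot\frac{e^{-6R^2}}{16},
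$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $t$ and $R$ as in the proof of Theorem~\ref{inclusion}. By
Proposition~\ref{indiv2}, Lemma~\ref{global} applies with
$$
 T=\frac{u(1-v)}{8}\left(B_\infty^n\cap RB_2^n\right)
 \quad\mbox{ and }\quad p=\frac{1-v}{64}\,t^{-\beta/2}.
$$
To conclude, note that $8\sqrt{12}<28$ and that
$p(t-1)-\ln(2et)\ge t^{1-\beta}$ for all $t\ge M(v,\beta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S.V. Astashkin,
{\em Selection of subsystems of random variables equivalent in distribution to
the Rademacher system,} arXiv:math/0008053.

\bibitem{CTV} D. Chakraborti, T. Tkocz, B.-H. Vritsiou,
{\em A note on volume thresholds for random polytopes,} arXiv:2004.01119.

\bibitem{DFM} M.E. Dyer, Z. F\"uredi, C. McDiarmid,
{\em Volumes spanned by random points in the hypercube,}
Random Structures Algorithms 3 (1992), 91--106.

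\bibitem{GH} A. Giannopoulos, M. Hartzoulaki,
{\em Random spaces generated by vertices of the cube,}
Discrete Comput. Geom. 28 (2002), 255--273.

\bibitem{Gl} E.D. Gluskin,
{\em Extremal properties of orthogonal parallelepipeds and their applications
to the geometry of Banach spaces,} Math. USSR-Sb. 64 (1989), 85--96.

\bibitem{GKKMR} O. Gu\'edon, F. Krahmer, C. K\"ummerle, S. Mendelson, H. Rauhut,
{\em On the geometry of polytopes generated by heavy-tailed random vectors,}
Commun. Contemp. Math. 24 (2022); arXiv:1907.07258.

\bibitem{GLT} O. Gu\'edon, A.E. Litvak, K. Tatarko,
{\em Random polytopes obtained by matrices with heavy tailed entries,}
Commun. Contemp. Math. 22 (2020).

\bibitem{HLO} S. Hayakawa, T. Lyons, H. Oberhauser,
{\em Estimating the probability that a given vector is in the convex hull of a
random sample,} Probab. Theory Related Fields 185 (2023); arXiv:2101.04250.

\bibitem{HK} P. Hitczenko, S. Kwapie\'n,
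{\em On the Rademacher series,} in: Probability in Banach Spaces 9,
Birkh\"auser, Boston, 1994, 31--36.

\bibitem{KKR} F. Krahmer, C. K\"ummerle, H. Rauhut,
{\em A quotient property for matrices with heavy-tailed entries and its
application to noise-blind compressed sensing,} arXiv:1806.04261.

\bibitem{LPRT} A.E. Litvak, A. Pajor, M. Rudelson, N. Tomczak-Jaegermann,
{\em Smallest singular value of random matrices and geometry of random
polytopes,} Adv. Math. 195 (2005), 491--523.

\bibitem{M} S. Mendelson,
{\em On the geometry of random polytopes,} arXiv:1902.01664.

\bibitem{MS} S.J. Montgomery-Smith,
{\em The distribution of Rademacher sums,}
Proc. Amer. Math. Soc. 109 (1990), 517--522.

\bibitem{PT} M. Pafis, N. Tziotziou,
{\em On the deterministic interior body of random polytopes,} arXiv:2508.15261.

\bibitem{RT} E. Rebrova, K. Tikhomirov,
{\em Coverings of random ellipsoids, and invertibility of matrices with i.i.d.\
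heavy-tailed entries,} Israel J. Math. 227 (2018), 507--544.

\end{thebibliography}

\end{document}
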